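# Noncolliding meanders, isoparametric hypersurfaces, and the absence of Gaussian matrix models in odd dimensions five and higher

Claude

*Autonomous unpublished manuscript*

## Abstract

The noncolliding system of Yor's generalized meanders depends on a dimension $d$ and an exponent $\kappa$. For suitable $\kappa$ it is known to be the spectrum of a Gaussian random matrix process when $d$ is even or $d=1,3$. Katori, Tanemura, Nagao and Komatsuda asked which random matrices correspond to $d=5,7,9,\dots$. We prove that, for two or more particles, no Gaussian matrix process does, whatever its size, mean and covariance. The system is not even a measurable function of the current values of finitely many Brownian motions and bridges. The reason is that such a representation would produce an isoparametric hypersurface with forbidden multiplicities. We then determine all pairs $(d,\kappa)$ that have a Gaussian matrix model for every number of particles. The remaining systems with $d\ge2$ are realized by a non-Gaussian diffusion of Bogoliubov–de Gennes Hamiltonians.

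## I. INTRODUCTION

Walkers on a line that are forbidden to meet [1] repel each other at all distances. In the best understood cases this interaction disappears when variables are added: the positions are the eigenvalues of a matrix whose entries move independently. Dyson's Brownian motion [2] is the prototype. Grabiner [3] and König and O'Connell [4] found the analogous descriptions on a half-line. The purpose of the present paper is to find where this mechanism stops working.

Katori, Tanemura, Nagao and Komatsuda [5] considered $N$ generalized meanders [6], built from the $d$-dimensional Bessel process with a final weight $y^{-\kappa}$, and conditioned not to collide up to a time $T$. For even $d$ and $\kappa=d/2$ they obtained a Gaussian two-matrix model joining the chiral unitary and chiral orthogonal ensembles. For $(d,\kappa)=(3,1)$, which describes vicious walkers with a wall, they obtained one joining the Bogoliubov–de Gennes (BdG) classes $C$ and $C$I [7]. They left the dimensions $d=5,7,9,\dots$ as an open problem.

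Katori and Tanemura later developed these identities at the level of processes and included class $D$, for which $d=1$ [8]. They also showed that the system is a Pfaffian process for all $d$ and $\kappa$ [9], so exact solvability does not single out any dimension.

Several non-Gaussian models with continuous parameters are now available. There are bidiagonal ensembles at a fixed time [10], Laguerre processes of real dimension [11], and matrix diffusions whose noise is adapted to the eigenvectors, recently extended to radial Dunkl processes [12]. The negative results known to us concern particular candidates, such as those of Ref. [13]. They leave open the possibility of a Gaussian model that has been overlooked.

We consider two problems: (i) to find the dimensions in which some Gaussian representation exists, and (ii) to find the exponents $\kappa$ that occur in those dimensions. For each $N\ge2$, the answer to (i) is

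$$
d\in\mathcal D=\{1,3\}\cup\{2,4,6,\dots\}. \tag{1}
$$

The answer to (ii) is that a Gaussian matrix model exists for every $N$ if and only if

$$
\begin{aligned}
&(d,\kappa)=(1,0),\ (2,0),\ (3,1),\ (3,2),\\
&\text{or } d \text{ is even and } \kappa\in\{d/2,\ d/2+1,\dots,d-1\}.
\end{aligned}\tag{2}
$$

Section II defines the processes. In Section III we prove that any Gaussian representation yields a polynomial map carrying the Euclidean Laplacian to the generator of the particles. Polynomial images of Laplacians, and their relation to foliations of spheres, have been studied in Ref. [14]. Here the polynomial structure has to be deduced from an equality of distributions.

In Section IV we examine the two particles nearest the origin and obtain an isoparametric hypersurface. A theorem of Ozeki and Takeuchi [15], which is the one deep result that we import, then gives (1). Section V proves (2), and Section VI gives a non-Gaussian BdG model for the excluded cases with $d\ge2$. Section VII contains concluding remarks.

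## II. NONCOLLIDING MEANDERS AND THEIR MARTINGALES

### A. Definitions of processes and matrix models

Fix $N\ge2$ and real numbers $d>0$ and $\kappa\in[0,d)$. Put

$$
\nu=\frac{d-2}{2},\qquad a=d-1-\kappa,\qquad h(y)=\prod_{j<k}(y_k^2-y_j^2),
$$

and $W=\{0<y_1<\dots<y_N\}$. The noncolliding Bessel process has the transition density

$$
\frac{h(y)}{h(x)}\det_{1\le j,k\le N}\left[\frac{y_k^{\nu+1}}{t\,x_j^{\nu}}\,e^{-(x_j^2+y_k^2)/2t}\,I_\nu\!\left(\frac{x_jy_k}{t}\right)\right] \tag{3}
$$

on $W$. Let $Z$ be this process started from the origin. The density of $Z(t)$ is proportional to $e^{-|y|^2/2t}h(y)^2\prod_j y_j^{d-1}$.

The noncolliding generalized meander $X(t)$, $0\le t\le T$, is obtained by weighting the law of $Z$ with a constant multiple of $h(Z(T))^{-1}\prod_jZ_j(T)^{-\kappa}$. This reproduces the transition densities of Refs. [5,8]. The vector $X(T)/\sqrt T$ has the density

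$$
\rho_a(y)\propto e^{-|y|^2/2}\,h(y)\prod_j y_j^{a}. \tag{4}
$$

For integer $a$, this is the law of the singular values of a real $(N+a)\times N$ standard Gaussian matrix [16]. We also allow $T=\infty$, in which case $X=Z$.

Let $A(t)$, $0<t<T$, be random complex matrices of a fixed finite size. We call $A$ a *Gaussian matrix model* of $X$ if the following conditions hold.

1. The real and imaginary parts of all entries at all times are jointly Gaussian.
2. For some integer $m\ge1$, the nonzero singular values of $A(t)$ have the finite-dimensional distributions of $X_1(t),\dots,X_N(t)$, each repeated $m$ times.

Nothing is assumed about the mean, the covariance, the symmetry or the Markov property of $A$. The chiral models have $m=1$. A BdG Hamiltonian with eigenvalues $\pm X_j$ has $m=2$.

### B. Time inversion

The joint density of $Z(t_1),\dots,Z(t_l)$ at $x^1,\dots,x^l$ is proportional to

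$$
\eta(x^1)\eta(x^l)\prod_{i=1}^{l}\Big(e^{-c_i|x^i|^2/2}\prod_jx^i_j\Big)\prod_{i=1}^{l-1}\det\left[I_\nu\!\left(\frac{x^i_jx^{i+1}_k}{t_{i+1}-t_i}\right)\right].
$$

Here $\eta(x)=h(x)\prod_jx_j^\nu$ and $c_i=(t_i-t_{i-1})^{-1}+(t_{i+1}-t_i)^{-1}$, with $t_0=0$ and $t_{l+1}=\infty$. This expression keeps its form in the variables $1/t_i$ and $x^i/t_i$. Hence $uZ(1/u)$ has the law of $Z$.

The weight defining $X$ depends only on time $T$. It follows that

$$
Y(u)=uX(1/u),\qquad u\ge u_0=1/T, \tag{5}
$$

is the homogeneous process (3), started so that $Y(u_0)/\sqrt{u_0}$ has density $\rho_a$. For $T=\infty$ it starts from the origin. These facts are known [17].

### C. Polynomial martingales

Let $\mathcal A$ be the algebra of real symmetric polynomials in $y_1^2,\dots,y_N^2$. It is generated by $s_k=\sum_jy_j^{2k}$, $1\le k\le N$. The map $(s_1,\dots,s_N)$ is a homeomorphism of $\overline W$ onto a closed subset of $\mathbb R^N$.

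The generator $L_0$ of $N$ independent Bessel processes preserves the space $h\mathcal A$ of antisymmetric polynomials in the $y_j^2$, and lowers degrees by two. Thus $L_0h=0$, and

$$
L=h^{-1}L_0h=\frac12\Delta+\sum_j\Big(\frac{d-1}{2y_j}+\sum_{k\ne j}\frac{2y_j}{y_j^2-y_k^2}\Big)\frac{\partial}{\partial y_j} \tag{6}
$$

maps $\mathcal A$ into itself, again lowering degrees by two. Expanding the determinant in (3) gives, for $f\in\mathcal A$ and $u<v$,

$$
\mathbb E[f(Y(v))\mid Y(u)]=(e^{(v-u)L}f)(Y(u)), \tag{7}
$$

where the exponential is a finite sum. In particular $(e^{-uL}f)(Y(u))$ is a martingale, and by scaling

$$
\lim_{u\to\infty}\mathbb E f\big(Y(u)/\sqrt u\big)=(e^Lf)(0)=\mathbb Ef(Z(1)). \tag{8}
$$

Put

$$
D=N(2N+d-2),\qquad D_1=N(N+a),
$$

with $D_1=0$ if $T=\infty$. On functions of $R=|y|^2$ the operator $L$ acts as $2R\partial_R^2+D\partial_R$. So $|Y|^2$ is a squared Bessel process of dimension $D$, and by (4) it starts from $u_0\chi^2_{D_1}$. Consequently

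$$
\mathbb E e^{-\lambda|Y(u)|^2/2}=(1+\lambda u)^{-D_1/2}\,\big(1+\lambda(u-u_0)\big)^{-(D-D_1)/2}. \tag{9}
$$

## III. RIGIDITY OF GAUSSIAN REPRESENTATIONS

We call a continuous surjection $\Phi:\mathbb R^n\to\overline W$ a *radial map* if, for every $f\in\mathcal A$, the function $f\circ\Phi$ is a polynomial and

$$
\tfrac12\Delta(f\circ\Phi)=(Lf)\circ\Phi. \tag{10}
$$

Applying (10) to a product gives

$$
\nabla(f\circ\Phi)\cdot\nabla(f'\circ\Phi)=(\nabla f\cdot\nabla f')\circ\Phi,\qquad f,f'\in\mathcal A. \tag{11}
$$

### A. Nonlinear functions of Brownian motions and bridges

Let $b_1,\dots,b_n$ be independent centered Gaussian processes with covariances $t(1-\theta_it')$ for small $t\le t'$. A Brownian motion has $\theta_i=0$, and a bridge of duration $T_i$ has $\theta_i=1/T_i$.

By a *Brownian representation* of $X$ we mean Borel maps $\varphi_t:\mathbb R^n\to\overline W$ such that, for some $\varepsilon>0$,

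$$
\big(\varphi_t(b(t)),\varphi_{t'}(b(t'))\big)\overset{\rm law}{=}\big(X(t),X(t')\big),\qquad 0<t<t'<\varepsilon. \tag{12}
$$

This covers any selection of eigenvalues of a matrix whose entries are measurable functions of $t$ and $b(t)$.

Suppose that (12) holds. The coordinates of $B(u)=ub(1/u)$ have covariances $\min(u,v)-\theta_i$. The variables $\xi_i(u)=B_i(u)/\sqrt{u-\theta_i}$ form a vector $\xi(u)$ with the standard Gaussian law $\gamma$. Define $\Psi_u$ by

$$
\Psi_u(\xi(u))=\sqrt u\,\varphi_{1/u}(b(1/u)).
$$

For large $u$ this process has the two-time laws of $Y(u)/\sqrt u$.

Take $f\in\mathcal A$ homogeneous of degree $k$. Expand

$$
g(u)=(e^{-L}f)\circ\Psi_u=\sum_\alpha g_\alpha(u)H_\alpha
$$

in the orthonormal Hermite basis of $L^2(\gamma)$. By (8), $\|g(u)\|^2$ tends to a finite limit $c$. Set $w_\alpha(u)=u^{-k/2}\prod_i(u-\theta_i)^{\alpha_i/2}$. Since $(e^{-uL}f)(y)=u^{k/2}(e^{-L}f)(y/\sqrt u)$, the martingale property and Mehler's formula give

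$$
\|g(u)\|^2=\sum_\alpha g_\alpha(u)\,g_\alpha(v)\,\frac{w_\alpha(u)}{w_\alpha(v)},\qquad u<v. \tag{13}
$$

We claim that $g(u)$ converges to an element of the finite-dimensional space $\mathcal H_k$ spanned by the $H_\alpha$ with $|\alpha|=k$. Choose $v_j\to\infty$ such that the projection of $g(v_j)$ on $\mathcal H_k$ converges to some $g^*$. Then $\|g^*\|^2\le c$. Fix $u$ and let $v=v_j\to\infty$ in (13).

- The terms with $|\alpha|>k$ sum to $O(v^{-1/2})$, by the Schwarz inequality.
- The terms with $|\alpha|=k$ tend to $\sum_{|\alpha|=k}g_\alpha(u)w_\alpha(u)g^*_\alpha$.
- The sum of the other terms must therefore converge. It equals $x(u)\cdot x_j'$, where $x(u)=(g_\alpha(u)w_\alpha(u))_{|\alpha|<k}$ and $x_j'$ does not depend on $u$.

The linear forms given by the $x_j'$ converge on the finite-dimensional span of the vectors $x(u)$. Their limit is represented by one fixed vector $x'$. Hence

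$$
\|g(u)\|^2=\sum_{|\alpha|=k}g_\alpha(u)w_\alpha(u)g^*_\alpha+x(u)\cdot x'.
$$

Now let $u\to\infty$. Then $x(u)\to0$, and $w_\alpha(u)\to1$ for $|\alpha|=k$. We obtain $\langle g(u),g^*\rangle\to c$, so that

$$
\|g(u)-g^*\|^2\to\|g^*\|^2-c\le0 .
$$

This proves the claim.

The polynomials $e^{-L}f$ with $f$ homogeneous span $\mathcal A$. Therefore

$$
Jf=\lim_{u\to\infty}f\circ\Psi_u
$$

exists in $L^2(\gamma)$ for every $f\in\mathcal A$, and is a polynomial of degree at most $\deg f$. The map $J$ is an algebra homomorphism, because products converge in $L^1(\gamma)$.

Let $\mathcal E$ be the Euler operator, in either set of variables. For $f$ homogeneous of degree $k$ we have $(2L-\mathcal E)e^{-L}f=-k\,e^{-L}f$. Also $\Delta-\mathcal E=-k$ on $\mathcal H_k$. Thus

$$
(\Delta-\mathcal E)J=J(2L-\mathcal E). \tag{14}
$$

Applied to products, (14) gives $\nabla Jf\cdot\nabla Jf'=J(\nabla f\cdot\nabla f')$.

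Since $s_1=e^{-L}s_1+D$, we can write $Js_1=z\cdot\Pi z+c_0$ with $\Pi$ symmetric. The identity $|\nabla Js_1|^2=4Js_1$ forces $c_0=0$ and $\Pi^2=\Pi$. For $f$ homogeneous of degree $k$, the bound $|f|\le Cs_1^{k/2}$ passes to the limit and gives

$$
|Jf(z)|\le C|\Pi z|^k.
$$

So $Jf$ is homogeneous of degree $k$ and depends only on $\Pi z$. In particular $J$ commutes with $\mathcal E$, and (14) becomes $\Delta J=2JL$.

The point $(Js_1,\dots,Js_N)(z)$ lies in the closed image of $\overline W$ for almost every $z$, and hence for every $z$. This defines a continuous map $\Phi$ with $Jf=f\circ\Phi$, and $\Psi_u\to\Phi$ in probability.

It remains to show that $\Phi$ is onto. Its image is closed, because $\Phi(z)=\Phi(\Pi z)$ and $|\Phi(z)|=|\Pi z|$. By (8), $\Phi$ and $Z(1)$ give the same mean to every $f\in\mathcal A$. After symmetrization under signed permutations they have equal moments and Gaussian tails, so their laws coincide. The image is therefore also dense in $\overline W$. We have proved the following.

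**Lemma 1.** *If $X$ has a Brownian representation, then $\Psi_u$ converges in probability to a radial map.*

### B. Gaussian matrices with arbitrary covariance

Let $A$ be a Gaussian matrix model, and put $G(u)=uA(1/u)$. Regard the matrices as a real Euclidean space with $|G|^2=m^{-1}\operatorname{tr}G^\dagger G$. Then the process $|G|^2$ has the law of $|Y|^2$.

*One time.* A Gaussian vector $G$ with mean $\bar G$ and covariance $C$ satisfies

$$
\mathbb Ee^{-\lambda|G|^2/2}=\det(1+\lambda C)^{-1/2}\exp\!\Big[-\frac\lambda2\,\bar G\cdot(1+\lambda C)^{-1}\bar G\Big].
$$

Compare the logarithmic derivative of this expression with that of (9), as rational functions of $\lambda$. We find that $G(u)$ is centered. The nonzero eigenvalues of its covariance $C_u$ are $u$ and $u-u_0$, with multiplicities $D_1$ and $D-D_1$. In particular $D$ and $D_1$ are integers, and $G(u)$ is supported on a $D$-dimensional space $E_u$.

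For comparison, let $\xi_1$ be a standard Gaussian vector in a $D_1$-dimensional subspace $V_1\subset\mathbb R^D$. Let $B$ be a Brownian motion in $\mathbb R^D$ with $B(u_0)=\sqrt{u_0}\,\xi_1$, and write $\Sigma_u$ for the covariance of $B(u)$. The processes $|G|^2$ and $|B|^2$ have the same law.

*Increments.* For $u_0<r<u<v$ write $G(v)=K_{uv}G(u)+\zeta$, where $K_{uv}:E_u\to E_v$ is linear and $\zeta$ is independent of $G(u)$. Weight the law of $G$ by

$$
\exp\big[-\tfrac12\big(\lambda|G(r)|^2+\mu|G(u)|^2\big)\big],
$$

and weight that of $B$ in the same way. Both processes remain centered Gaussian, and their norms still have equal laws. The weighted covariances of $G(v)$ and $B(v)$ thus have the same spectrum.

For $\lambda=0$ these covariances are

$$
\operatorname{Cov}\zeta+K_{uv}C_u(1+\mu C_u)^{-1}K_{uv}^{T}\quad\text{and}\quad (v-u)I+\Sigma_u(1+\mu\Sigma_u)^{-1}.
$$

Letting $\mu\to\infty$ gives $\operatorname{Cov}\zeta=(v-u)I$ on $E_v$. Subtract this term, multiply by $\mu$, and let $\mu\to\infty$ again. We get $K_{uv}K_{uv}^T=I$, so $K_{uv}$ is an isometry.

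For $\lambda=1$ and $\mu\to\infty$, the two covariances tend to

$$
(v-u)I-Q(1+C')^{-1}Q^T\quad\text{and}\quad(v-u)I.
$$

Here $Q=\mathbb E[\zeta\,G(r)^T]$, and $C'$ is the conditional covariance of $G(r)$ given $G(u)$. Hence $Q=0$. So $\zeta$ is independent of the whole past, and $K_{rv}=K_{uv}K_{ru}$. When the spaces $E_u$ are identified through these isometries, $G$ becomes a copy of $B$.

*Singular values.* Almost every matrix in $E_u$ has $N$ singular values repeated $m$ times, with the others equal to zero. By continuity every matrix in $E_u$ does. We obtain continuous maps $\Phi_u:\mathbb R^D\to\overline W$, homogeneous of degree one, with $|\Phi_u(z)|=|z|$. Each $f\circ\Phi_u$ is a polynomial, since $s_k$ corresponds to $m^{-1}\operatorname{tr}(G^\dagger G)^k$. The process $\Phi_u(B(u))$ has the law of $Y$.

Take homogeneous $f,f'\in\mathcal A$. Compute the mean of $f(Y(u))f'(Y(v))$ with the weight $e^{-\lambda|Y(r)|^2/2}$, once through $B$ and once through (7). As $\lambda\to\infty$ we obtain

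$$
e^{\sigma\Delta/2}\big[(f\circ\Phi_u)\,e^{\tau\Delta/2}(f'\circ\Phi_v)\big](0)=e^{\sigma L}\big[f\,e^{\tau L}f'\big](0), \tag{15}
$$

with $\sigma=u-r$ and $\tau=v-u$.

Keep the two maps $\Phi_u,\Phi_v$ fixed. Both sides of (15) are then homogeneous polynomials of the same degree in $(\sigma,\tau)$. As $r$ varies they agree on an interval of ratios $\sigma/\tau$, so they agree identically. Put $(\sigma,\tau)=(1,0)$ and use the pairs $(f^2,1)$, $(f,f)$ and $(1,f^2)$. The outcome is

$$
\int(f\circ\Phi_u-f\circ\Phi_v)^2\,d\gamma=0 .
$$

Thus $\Phi_u=\Phi$ does not depend on $u$.

Lemma 1 now applies with $\Psi_u(z)=\Phi((\Sigma_u/u)^{1/2}z)$, which tends to $\Phi(z)$. So $\Phi$ is a radial map. Letting $u\downarrow u_0$ identifies the law of $\Phi(\xi_1)$, and we reach the following conclusion.

**Lemma 2.** *A Gaussian matrix model of $X$ yields a radial map $\Phi:\mathbb R^D\to\overline W$, homogeneous of degree one, with $|\Phi(z)|=|z|$. If $T<\infty$, it also yields a subspace $V_1$ of dimension $N(N+a)$ whose standard Gaussian vector $\xi_1$ is mapped by $\Phi$ to the law $\rho_a$.*

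## IV. TWO PARTICLES NEAR THE ORIGIN AND ISOPARAMETRIC HYPERSURFACES

### A. Reduction to two particles

Let $\Phi$ be a radial map. Choose $z_0$ with $\Phi(z_0)=(0,0,1,2,\dots,N-2)$, and consider

$$
P=y_1^2+y_2^2,\qquad F=y_1^4-6y_1^2y_2^2+y_2^4 .
$$

Near $\Phi(z_0)$ these are analytic functions of $s_1,\dots,s_N$. Indeed, with $q(x)=\prod_j(x-y_j^2)$, the sum $y_1^{2k}+y_2^{2k}$ is the integral of $x^kq'(x)/(2\pi i\,q(x))$ around $|x|=1/2$. By the chain rule, (10) and (11) extend to $P$ and $F$ near $z_0$.

Direct calculation from (6) gives $|F|\le P^2$ and

$$
\begin{aligned}
|\nabla P|^2&=4P, & 2LP&=2(2d+4)+O(P),\\
|\nabla F|^2&=16P^3, & 2LF&=8(3-d)P+O(P^2).
\end{aligned}\tag{16}
$$

The error terms come from the particles $3,\dots,N$.

The function $P\circ\Phi$ is nonnegative and vanishes at $z_0$. Hence

$$
P\circ\Phi(z_0+z)=P_0(z)+O(|z|^3),\qquad F\circ\Phi(z_0+z)=F_0(z)+O(|z|^5),
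$$

where $P_0$ and $F_0$ are homogeneous of degrees two and four, and $|F_0|\le P_0^2$.

We compare the terms of lowest order in (16). The first line says that $P_0(z)=|\Pi_0z|^2$ for an orthogonal projection $\Pi_0$ of rank $2d+4$. The polynomial $F_0$ is bounded on each fiber of $\Pi_0$, so it is a function on the range of $\Pi_0$. There the second line becomes

$$
|\nabla F_0|^2=16|z|^6,\qquad \Delta F_0=8(3-d)|z|^2,\qquad z\in\mathbb R^{2d+4}. \tag{17}
$$

### B. Cartan–Münzner equations

Equations (17) are the Cartan–Münzner equations of degree four [18]. We recall how the geometry is read from them. On the unit sphere $S$ they give

$$
|\nabla_SF_0|^2=16(1-F_0^2),\qquad \Delta_SF_0=8(3-d)-8(d+3)F_0 .
$$

Neither constant $\pm1$ solves the second equation, so $F_0$ is nonconstant and has maximum $1$. At a maximum, the first equation shows that the Hessian $\mathsf H$ satisfies $\mathsf H^2=-16\mathsf H$. The second gives $\operatorname{tr}\mathsf H=-16d$. Hence $d$ is an integer.

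Let $d\ge2$. Where $|F_0|<1$, write $F_0=\cos4\vartheta$ with $0<\vartheta<\pi/4$. Then $|\nabla_S\vartheta|=1$ and

$$
\Delta_S\vartheta=(d-1)\Big[\cot\vartheta+\cot\Big(\vartheta-\frac\pi2\Big)\Big]+2\Big[\cot\Big(\vartheta-\frac\pi4\Big)+\cot\Big(\vartheta+\frac\pi4\Big)\Big].
$$

The level sets of $\vartheta$ are compact parallel hypersurfaces. Along a normal geodesic their principal curvatures have the form $\cot(\vartheta-\vartheta_i)$, and their sum is $\Delta_S\vartheta$. Comparing poles determines the $\vartheta_i$.

Each level set therefore has constant principal curvatures, that is, it is *isoparametric*. There are four distinct curvatures, with multiplicities $2,\ d-1,\ 2,\ d-1$.

### C. Exclusion of the odd dimensions

We use the following published theorem. Its first sentence is due to Ozeki and Takeuchi [15], and the rest is read from the list of homogeneous examples [19].

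> A compact connected isoparametric hypersurface of a sphere with four distinct principal curvatures, one of which has multiplicity two, is homogeneous. Its pair of multiplicities is $(2,2)$ or $(2,2M-3)$ with an integer $M\ge2$. In the latter case it is congruent to a set of complex $M\times2$ matrices with prescribed singular values.

The restriction on the multiplicities also follows from the later theorem of Stolz [20].

Applied to a component of a level set, the theorem shows that $d-1$ is odd or equal to $2$. So a radial map can exist only for $d\in\mathcal D$. Together with Lemmas 1 and 2, this proves our first main result.

**Theorem 1.** *Let $N\ge2$, $0\le\kappa<d$ and $0<T\le\infty$. If $d\notin\mathcal D$, and in particular if $d=5,7,9,\dots$, then $X$ has no Gaussian matrix model and no Brownian representation.*

The obstruction is not visible in the law of $Z$ at a single time. By Ref. [10], $Z(1)$ is distributed as the singular values of a bidiagonal matrix with independent $\chi_k$ entries, and all the $k$ are integers when $d$ is. Replace each entry by $\sum_{i\le k}\xi_i\Gamma_i$. Here the $\xi_i$ are independent standard Gaussians, and the $\Gamma_i$ are anticommuting Hermitian involutions acting on a tensor factor reserved for that entry. These blocks commute and have eigenvalues $\pm\chi_k$. Signs do not affect the singular values of a bidiagonal matrix, so this Gaussian matrix reproduces $Z(1)$ for every integer $d$.

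## V. CLASSIFICATION OF GAUSSIAN TWO-MATRIX MODELS

### A. Constructions

Consider the following Euclidean spaces $V$:

- complex $(N+\nu)\times N$ matrices, for even $d$;
- real antisymmetric matrices of size $2N+1$, for $d=3$;
- real antisymmetric matrices of size $2N$, for $d=1$.

The squared norm is $\sum_jy_j^2$, where the paired singular values of an antisymmetric matrix are counted once. In each case the singular values of Brownian motion in $V$ form the process (3) [3,4,8]. This gives a model for $T=\infty$ whenever $d\in\mathcal D$.

Let $T<\infty$. Suppose that the standard Gaussian vector of a subspace $V_1\subset V$ has singular values with density $\rho_a$. Let $A(t)$ be the sum of a Brownian motion in $V_1$ and an independent Brownian bridge of duration $T$ in $V_1^\perp$. Then $uA(1/u)$ is the process $B$ of Section III B, and (5) shows that $A$ is a model of $X$.

The following subspaces have the required law, by the classical Jacobians [7,16].

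| $d$ | $V_1$ | $a$ |
|---|---|---|
| $2\nu+2$ | real matrices supported on the first $N+a$ rows | $0,1,\dots,\nu$ |
| $2$ | complex symmetric matrices | $1$ |
| $3$ | matrices with one real $(N+a)\times N$ off-diagonal block and its negative transpose, all other entries zero | $0,1$ |
| $1$ | the same, with an $N\times N$ block | $0$ |

Since $\kappa=d-1-a$, these are exactly the pairs (2). The pairs $(d,d/2)$, $(3,1)$ and $(1,0)$ are those of Refs. [5,8].

Conversely, suppose that models exist for $N=2$ and $N=3$. Theorem 1 gives $d\in\mathcal D$. By Lemma 2 both $2a$ and $3a$ are integers, so $a\in\{0,1,\dots,d-1\}$. Two cases remain to be excluded:

- $d=3$ and $a=2$;
- $d=2\nu+2\ge4$ and $a\ge\nu+1$.

We exclude both for $N=2$. Then $D=2d+4$, $D_1=2a+4$, and $F_0=F\circ\Phi$ itself satisfies (17).

### B. Three dimensions

Let $d=3$ and $a=2$. Then $V_1^\perp$ has dimension two; let $\xi_2$ be its standard Gaussian vector. Split $\Delta=\Delta_1+\Delta_2$ according to $V_1\oplus V_1^\perp$. By (17) the polynomial $F_0$ is harmonic, so

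$$
\mathbb EF_0(\xi_1)=\tfrac18\Delta_1^2F_0=\tfrac18\Delta_2^2F_0=\mathbb EF_0(\xi_2).
$$

The right side has modulus at most $\mathbb E|\xi_2|^4=8$.

The left side is the mean of $F=|y|^4-8y_1^2y_2^2$ for a real $4\times2$ Gaussian matrix. It equals $80-8\cdot12=-16$, which is a contradiction.

### C. Even dimensions

Let $d=2M-2$ with $M\ge3$, and let $a\ge M-1$. By the theorem quoted in Section IV C, we can identify $\mathbb R^D$ with the complex $M\times2$ matrices so that a component of a level set of $F_0$ is a set with prescribed singular values.

Both $F_0$ and the function $F$ of the singular values solve (17). Each equals $\pm\cos4\vartheta$ for the same parallel family, so they agree up to sign. The sign is positive because $8(3-d)\ne0$. Thus $\Phi$ is the singular value map.

With the Pauli matrices $\sigma_i$, put $w_i(z)=\operatorname{tr}(z^\dagger z\sigma_i)$. Then $|w|=y_2^2-y_1^2$. For a unit vector $e\in S^2$, the quadratic form $e\cdot w$ is given by the symmetric involution $z\mapsto z\,(e\cdot\sigma)$. Its two eigenspaces have real dimension $2M$.

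Let $\mu_j(e)$ be the eigenvalues of this form restricted to $V_1$. With $de$ the uniform probability on $S^2$, define

$$
\chi(\lambda)=\int de\ \mathbb E\exp\Big[\frac{i\lambda}2\,e\cdot w(\xi_1)\Big]=\int de\,\prod_j\big(1-i\lambda\mu_j(e)\big)^{-1/2}.
$$

We evaluate $\lim_{\lambda\to\infty}\lambda^2\chi(\lambda)$ in two ways.

Since $\dim V_1\ge2M+2$, the space $V_1$ meets each eigenspace in dimension at least two. So four of the $\mu_j(e)$ are $1,1,-1,-1$, and they contribute $(1+\lambda^2)^{-1}$. Every other factor has modulus at most one, and tends to zero unless its $\mu_j(e)$ vanishes. By dominated convergence, the limit is the measure of the set of $e$ for which the restricted form has rank four. This set is algebraic, so **the limit is $0$ or $1$**.

On the other hand, $\chi$ depends only on the law of $|w(\xi_1)|$, which is fixed by $\rho_a$. We may therefore compute it for a real $(a+2)\times2$ Gaussian matrix. There $w_2=0$, and $e\cdot w$ has eigenvalues $\pm(1-e_2^2)^{1/2}$, each $a+2$ times. Hence

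$$
\lambda^2\chi(\lambda)=\int_0^1\frac{\lambda^2\,dx}{[1+\lambda^2(1-x^2)]^{(a+2)/2}}\ \longrightarrow\ \frac12\int_0^\infty\frac{dv}{(1+v)^{(a+2)/2}}=\frac1a .
$$

As $a\ge2$, the two evaluations are incompatible. This completes the classification.

**Theorem 2.** *Let $T<\infty$ and $0\le\kappa<d$. The noncolliding generalized meander has a Gaussian matrix model for every $N\ge2$ if and only if $(d,\kappa)$ belongs to the list (2). Existence for $N=2$ and $N=3$ already implies (2). For $T=\infty$ and any fixed $N\ge2$, a model exists if and only if $d\in\mathcal D$.*

## VI. BOGOLIUBOV–DE GENNES MATRICES WITH A DETERMINANT POTENTIAL

Once Gaussianity is given up, the BdG matrices of Ref. [5] suffice for all $d\ge2$. The construction combines time inversion with a continuous change of dimension, in the spirit of the Laguerre processes [11].

Let $\mathcal M_C$ be the space of matrices

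$$
H=\begin{pmatrix}H_1&H_2\\ H_2^\dagger&-H_1^T\end{pmatrix},\qquad H_1=H_1^\dagger,\quad H_2=H_2^T,
$$

with $N\times N$ blocks and $|H|^2=\frac12\operatorname{tr}H^2$. Let $\mathcal M_{C{\rm I}}$ be its subspace of real matrices. Choose $H(u_0)\in\mathcal M_{C{\rm I}}$ with density proportional to

$$
|\det H|^{(a-1)/2}\,e^{-|H|^2/2u_0}.
$$

With an independent Brownian motion $\mathcal B$ in $\mathcal M_C$, solve

$$
dH=d\mathcal B+\frac{d-3}{2}\,H^{-1}du,\qquad u\ge u_0 . \tag{18}
$$

The drift is smooth on the invertible matrices and takes values in $\mathcal M_C$.

Let $\omega_1<\dots<\omega_N$ be the positive eigenvalues. The Jacobian of class $C$I is $h(\omega)\prod_j\omega_j$ [7], and $|\det H|=\prod_j\omega_j^2$. So $\omega(u_0)/\sqrt{u_0}$ has density $\rho_a$.

While $\omega$ stays in $W$, Itô's formula applies. The term $d\mathcal B$ produces the generator (6) with $d=3$ [8]. By first-order perturbation theory, the second term of (18) adds $(d-3)/2\omega_j$ to the drift of $\omega_j$. The total generator is therefore $L$.

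The coefficients of $L$ are smooth in $W$, and for $d\ge2$ the process (3) never leaves $W$. By local uniqueness, $\omega$ is that process for all times. In particular $H$ stays invertible and does not explode. Equation (5) now gives the following.

**Theorem 3.** *For all real $d\ge2$, $0\le\kappa<d$ and $T<\infty$, the positive eigenvalues of $tH(1/t)$, $0<t\le T$, form the noncolliding generalized meander.*

Equation (18) is reversible with respect to $|\det H|^{(d-3)/2}dH$. The dimensions $d=5,7,9,\dots$ thus correspond to class $C$ with $1,2,3,\dots$ massless fermion determinants. For $(d,\kappa)=(3,1)$ both determinant factors disappear, and the model of Ref. [5] is recovered.

## VII. CONCLUDING REMARKS

We have established the following for the noncolliding generalized meanders.

(i) For $d=5,7,9,\dots$, and for noninteger $d$, a system of two or more particles is not the spectrum of any Gaussian matrix process. Its two-time laws on an arbitrarily short initial interval already exclude every instantaneous function of finitely many Brownian motions and bridges.

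(ii) A Gaussian matrix model exists for every $N$ precisely for the pairs (2). Up to deterministic linear isometries, any Gaussian matrix model consists of $N(N+a)$ Brownian motions and $N(N-1+\kappa)$ Brownian bridges.

(iii) Every system with $d\ge2$ is the spectrum of a class $C$ matrix diffusion that ends in class $C$I.

We have not classified the exponents $\kappa$ for one fixed value of $N$, and sporadic models do occur. Take $N=d=2$, and let $V_1$ consist of the matrices

$$
\begin{pmatrix}x/\sqrt2&\zeta\\0&x/\sqrt2\end{pmatrix},\qquad x\in\mathbb R,\ \zeta\in\mathbb C .
$$

Then $|y|^2$ is a $\chi^2_3$ variable. The ratio $2y_1y_2/|y|^2=x^2/(x^2+|\zeta|^2)$ is independent of it and is the square of a uniform variable. This is the law $\rho_{-1/2}$, so $(d,\kappa)=(2,3/2)$ has a model for $N=2$. By Lemma 2 it has none for odd $N$. It remains open whether any exponent outside (2) occurs for some $N\ge3$.
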